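\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\PG{\mathbf{PG}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\cS{\mathcal{S}}
\def\eop{\hspace*{\fill}$\blacksquare$}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent{\rm (#1)} {\bf #2}}

\title{On large caps and near-caps in $\PG(3,q)$, with $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $m'_2(3,q)$ denote the size of the second largest complete cap of $\PG(3,q)$. For $q$ even the published upper bounds have the form $q^2-O(q)$. We prove that $m'_2(3,q)\le(\frac34-\delta)q^2$ for all large even $q$, where $\delta>0$ is an absolute constant. We also prove that a set of at least $(\frac34+\eta)q^2$ points with few collinear triples lies almost entirely on an ovoid. As a corollary, the least number of collinear triples among $q^2+1+m$ points is exactly $m\binom q2$ for $m$ up to a constant times $q$.
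\end{abstract}
\maketitle

\section{Introduction}
A set of $k$ points of $\PG(3,q)$ without collinear triples is a {\em $k$-cap}; it is {\em complete} when no larger cap contains it. A line is {\em external}, {\em tangent} or {\em secant} to a cap according as it contains 0, 1 or 2 of its points. Throughout, $q>2$ is even. The largest caps then have $q^2+1$ points and are called {\em ovoids}; a point off an ovoid lies on $\binom q2$ of its secants \cite{H}. The largest size of a complete cap other than an ovoid is written $m'_2(3,q)$.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] $m'_2(3,q)\ge (q^2+q+4)/2$ {\rm (Segre \cite{S59})};
\item[(ii)] $m'_2(3,q)\le q^2-q+5$ for $q\ge8$ {\rm (Chao \cite{C})};
\item[(iii)] $m'_2(3,q)<q^2-(\sqrt5-1)q+5$ for $q\ge8$ {\rm (Thas \cite{T})};
\item[(iv)] $m'_2(3,q)<q^2-2q+3\sqrt q+2$ for $q\ge2048$ {\rm (Thas \cite{T}, using \cite{SS})}.
\end{itemize}
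\end{theorem}

The survey \cite{HT} records (iii) and (iv). Cao and Ou \cite{CO} published the bound $q^2-2q+8$ for $q\ge128$; their proof is questioned in \cite{T}. We lower the coefficient of $q^2$.

\begin{theorem}[Main Theorem]\label{main}
There are absolute constants $\delta>0$ and $q_0$ such that
\begin{equation}
m'_2(3,q)\le\left(\tfrac34-\delta\right)q^2,\quad q\ \text{even},\ q\ge q_0.
\end{equation}
\end{theorem}

Above $\frac34q^2$ points the hypothesis of being a cap can be relaxed. For a set of points, let $\tau$ be the number of its collinear triples, and let $\tau'$ be the number of those triples whose line contains at least four points of the set.

\begin{theorem}\label{stab}
For every $\eta>0$ there is a $\kappa>0$ with the following property for all large even $q$. If a set $K$ of points of $\PG(3,q)$ satisfies
\[
|K|\ge(\tfrac34+\eta)q^2,\qquad \tau\le\kappa q^4,\qquad \tau'\le\kappa q^3,
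\]
then some ovoid contains all but at most $5\tau/q^2$ points of $K$.
\end{theorem}

Both proofs use a surface in the dual space. It is a spatial form of Segre's envelope of the tangents of a plane arc \cite{S67}, whose behaviour under the Frobenius map was exploited by Voloch \cite{V}. We describe it through its differential, much as Shimada \cite{Sh} treats curves splitting in an inseparable double plane. The substitution of Lemma \ref{shift} is the total Steenrod operation, and part (iii) of that lemma is a form of a result of Serre \cite{Se}. The map of Lemma \ref{hat} is the known inseparable duality of the Drinfeld half-space; see \cite{L}. A planar stability theorem related to Theorem \ref{stab} is due to Sz\H{o}nyi and Weiner \cite{SW}, and collinear triples are used to count caps in \cite{MV}.

\section{The surface attached to a set of points}
Put $\theta=q^2+q+1$, $N=\theta+1$ and $\theta_3=(q+1)(q^2+1)$. Let $K$ be a set of $k=\alpha q^2$ points. For a line $\ell$ and a plane $\pi$ put
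\[
i_\ell=|K\cap\ell|,\quad x_\pi=|K\cap\pi|,\quad \xi_\pi=x_\pi/q,\quad y_\pi=\alpha-\xi_\pi .
\]
For a function $\varphi$ on the planes write $\av\varphi=q^{-2}\sum_\pi\varphi_\pi$.

Counting on the lines through each point gives $3\tau\ge k(k-N)$, so $\alpha$ is bounded for all sets considered below. The sums of $x_\pi$, of $x_\pi(x_\pi-1)$ and of $x_\pi(x_\pi-1)(x_\pi-2)$ are $k\theta$, $k(k-1)(q+1)$ and $k(k-1)(k-2)+6q\tau$. Hence
\begin{equation}\label{mom}
\av{y^2}=\alpha+O(1/q),\qquad \av{y^3}=\alpha^3-6\tau/q^4+O(1/q).
\end{equation}
Similarly, for any point $Q$ and $K'=K\setminus\{Q\}$,
\begin{equation}\label{loc}
\sum_{\pi\ni Q}\Big(|K'\cap\pi|-\frac{(q+1)|K'|}{\theta}\Big)^2
=q\Big(\sum_{\ell\ni Q}|K'\cap\ell|^2-\frac{|K'|^2}{\theta}\Big).
\end{equation}

Let $u=(u_0,\dots,u_3)$ be coordinates of the dual space. A {\em form} is a homogeneous polynomial over $\F_q$; its zeros are taken over $\overline{\F}_q$. A point $P$ of $\PG(3,q)$ is identified with a linear form in $u$, and $R=\prod_{P\in K}P$. The duals $P^*$, $\ell^*$, $\pi^*$ are the {\em rational} planes, lines and points. The multiplicities of a form $G$ at $\pi^*$ and along $\ell^*$ are $m_\pi(G)$ and $\mu_\ell(G)$; they extend additively to quotients of forms. The {\em initial form} of $G$ at $\pi^*$ is its part of lowest degree in affine coordinates centred there.

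The forms $L_{ij}=u_iu_j^q+u_i^qu_j$ generate the ideal of the set of rational points. For coprime $G,H$, B\'ezout's theorem gives
\begin{align}
\sum_\ell\mu_\ell(G)\mu_\ell(H)&\le\deg G\deg H,\label{B1}\\
\sum_\pi m_\pi(G)m_\pi(H)&\le(q+1)\deg G\deg H;\label{B2}
\end{align}
for (\ref{B2}), intersect with a general linear combination of the $L_{ij}$. In the same way, the multiplicities of a curve of degree $g$ in a rational plane, summed over the rational points, give at most $(q+1)g$.

Define the vector $V=V(u)$ and the form $\Phi$ of degree $N$ by
\[
V\cdot z=\det(u,u^q,u^{q^2},z),\qquad \Phi=\sum_{i<j}u_iu_jL_{rs}^q,
\]
where $\{i,j,r,s\}=\{0,1,2,3\}$. Then $\nabla\Phi=V$. The following facts are read off from the determinant in suitable rational coordinates. The vector $V$ vanishes exactly on the rational lines, to order 1 along each of them and to order $q+1$ at each rational point. On $P^*$ it equals $M_P\nabla P$, where $M_P$ is a Moore determinant, that is, the product of the $\theta$ rational lines of $P^*$. We often use that a form with zero gradient is a square.

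\begin{lemma}\label{glue}
Let $D\ne0$ be a form with $\mu_\ell(D)\ge i_\ell-1$ whenever $i_\ell\ge3$. Then there is a form $S$ of degree $N/2+\deg D$ such that $R$ divides $D^2\Phi+S^2$. For a cap one may take $D=1$.
\end{lemma}
{\em Proof}.\quad
The restriction of $\Phi$ to $P^*$ has zero differential, so it is a square $s_P^2$. Square roots are unique, so the $s_P$ agree where the planes meet. Let $X$ be the surface $R=0$. The forms $Ds_P$ glue on $X$ at the generic point of each line $\ell^*$ with $i_\ell=2$. They also glue if $i_\ell\ge3$: on each plane through $\ell^*$ the form $Ds_P$ is a multiple of the product of the other $i_\ell-1$ planes. So they define a section of $\mathcal O_X(N/2+\deg D)$ outside a finite set. This section extends to $X$, because $X$ is a Cohen--Macaulay surface. It lifts to a form $S$, because line bundles on $\mathbb P^3$ have $H^1=0$. \eop

\medskip
For a quotient $f$ of forms write $f(u+\varepsilon u^q)=\sum_{a\ge0}f_a\varepsilon^a$. Thus $f_a$ has degree $\deg f+a(q-1)$. Call $f$ {\em $r$-invariant} if $f_a=0$ for $0<a<r$. The $L_{ij}$ are $q$-invariant, and the entries of $V$ are $q^2$-invariant.

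\begin{lemma}\label{shift}
\begin{itemize}
\item[(i)] $(f_a)_b=\binom{a+b}{b}f_{a+b}$ for $b<q$. So if $f$ is not $q$-invariant, the least $a>0$ with $f_a\ne0$ is a power of $2$.
\item[(ii)] If $f\neq0$ is $r$-invariant, with $r$ a power of $2$, then $m_\pi(f)\equiv\deg f\pmod r$ for all $\pi$. The same holds in three variables.
\item[(iii)] If $f$ is $q$-invariant and its denominator in lowest terms has degree less than $q$, then this denominator is a product of rational linear forms.
\end{itemize}
\end{lemma}
{\em Proof}.\quad
(i) Two successive substitutions give
\begin{equation}\label{comp}
\sum_{a,b}(f_a)_b\,\varepsilon^a\zeta^b=f\big(u+(\varepsilon+\zeta)u^q+\varepsilon\zeta^qu^{q^2}\big).
\end{equation}
Reduce modulo $\zeta^q$. The second claim follows from Lucas' theorem.

(ii) Take $\pi^*=(1,0,0,0)$. The substitution multiplies the part of a form $G$ of lowest degree in $u_1,u_2,u_3$ by $(1+\varepsilon u_0^{q-1})^{\deg G-m_\pi(G)}$. Applying this to numerator and denominator gives $(1+\varepsilon u_0^{q-1})^{\deg f-m_\pi(f)}\equiv1\pmod{\varepsilon^r}$.

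(iii) The denominator $G$ divides $G_a$ for $a<q$, and $G_a=0$ for $a\ge q$. So the cone $G=0$ is stable under all maps $u\mapsto u+\varepsilon u^q$ with $\varepsilon\in\overline\F_q$. Every $q$-linearized polynomial over $\overline\F_q$ with linear coefficient 1 is a composition of such maps. Hence, together with $u$, the cone contains the span of $u,u^q,u^{q^2},\dots$, which is a rational subspace. So the surface is a finite union of rational subspaces. \eop

\begin{lemma}\label{prop}
Let $F=D^2\Phi+S^2$ be a form divisible by $R$, with $D\ne0$, and let $f=F/D^2$.
\begin{itemize}
\item[(i)] For $P\in K$ we have $F/P=D^2M_P$ on $P^*$. If $D$ and $S$ are coprime, then $F$ is squarefree.
\item[(ii)] $m_\pi(f)\le q+2$. If the inequality is strict, then the initial form of $F$ at $\pi^*$ is a square, and so $2x_\pi\le m_\pi(F)$.
\item[(iii)] If $D$ is a polynomial in the $L_{ij}$ and $0<a<q$, then $F_a$ is the square of a multiple of $R$. In particular $F_a=0$ if $\deg F+a(q-1)<2k$.
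\item[(iv)] $D^2f_q$ is the square of a multiple of $R$. If $f$ is $q$-invariant, then so is $f_q$.
\end{itemize}
\end{lemma}
{\em Proof}.\quad
Parts (i) and (ii) follow from $\nabla F=D^2V$ and the properties of $V$.

The substitution commutes with $\nabla$ and sends $P$ to $P(1+\varepsilon P^{q-1})$. So in (iii) the form $F_a$ has zero gradient and is divisible by the squarefree form $R$.

We need the first claim of (iv), and assert it, only when $D$ is a product of rational linear forms. Then the substitution multiplies $D$ by a polynomial in $\varepsilon$ with constant term 1. So $D^2f_q$ is a form divisible by $R$, and its gradient is $D^2V_q=0$.

Finally, $V(u+\varepsilon u^q)\cdot u^{q^2}\equiv0\pmod{\varepsilon^q}$. Hence the term $\varepsilon\zeta^qu^{q^2}$ in (\ref{comp}) may be omitted modulo $(\varepsilon^q,\zeta^{q+1})$. Thus $(f_a)_q=f_{q+a}=(f_q)_a$ for $a<q$. \eop

\medskip
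The last lemma carries surfaces back to the original space, with coordinates $w$. There a plane $\pi$ is a linear form $\pi(w)$.

\begin{lemma}\label{hat}
For a form $G\ne0$ of degree $g$ put
\[
\widehat G(w)=G(V(w))\Big/\prod_\pi\pi(w)^{m_\pi(G)}.
\]
\begin{itemize}
\item[(i)] $\widehat G$ is a nonzero form, divisible by no $\pi(w)$. Its degree is $\theta g-\sum_\pi m_\pi(G)$, which is therefore nonnegative.
\item[(ii)] If $G,H$ are coprime, then so are $\widehat G,\widehat H$.
\item[(iii)] The multiplicity of $\widehat G$ along a line $\ell$ is at least $g-\sum_{\pi\supset\ell}m_\pi(G)$. If $G$ vanishes on $\ell^*$, then $q$ may be added to this bound.
\end{itemize}
\end{lemma}
{\em Proof}.\quad
(i) Let $\pi(w)=w_0$. Then $V_0$ does not involve $w_0$, and $(V_1,V_2,V_3)\equiv w_0z^q\pmod{w_0^2}$, where $z=v\times v^q$ and $v=(w_1,w_2,w_3)$. As $z\times z^q=V_0v^q$, the map $v\mapsto z$ of the projective plane is dominant. So $G(V(w))$ has order exactly $m_\pi(G)$ in $w_0$.

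(ii) Let $w$ be on no rational plane. Then the span of $w,w^q,w^{q^2}$ contains no rational point, so $V(w),V(w)^q,V(w)^{q^2}$ are independent. All three are orthogonal to $w^{q^2}$. Hence $V$ is injective off the rational planes, and cannot send a common component of $\widehat G$ and $\widehat H$ into the curve $G=H=0$.

(iii) Let $\ell$ be $w_0=w_1=0$, so that $\ell^*$ is $u_2=u_3=0$. Along $\ell$ the entries $V_0,V_1$ have order 1, and $V_2,V_3$ have order $q+1$. \eop

\section{A first extension theorem}
For the Main Theorem only the case $D=1$, $\tau=0$ of the next result is needed.

\begin{theorem}\label{ext}
There is a $\beta>0$ such that the following holds for large even $q$. Let $k\ge0.74q^2$ and $\tau\le\beta q^3$. Let $D=\prod Q^{e_Q}$ be a product of rational linear forms with $\sum e_Q^2\le\beta q$, and let $S$ be coprime to $D$. If $R$ divides the form $F=D^2\Phi+S^2$ and $f=F/D^2$ is $q$-invariant, then $K$ lies on an ovoid.
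\end{theorem}
{\em Proof}.\quad
We take $\beta$ small and then $q$ large. Note that $d=\deg D\le\beta q$ and $\alpha\le1+o(1)$. Since $m_\pi(f)\ge-2d$, Lemmas \ref{shift}(ii) and \ref{prop}(ii) give $m_\pi(f)\in\{2,q+2\}$. Let $\cS$ be the set of planes with $m_\pi(f)=2$. For these planes $x_\pi\le1+m_\pi(D)$. By Lemma \ref{hat}(i), $\sum m_\pi(f)\le\theta N<(q+2)\theta_3$, so $\cS\neq\emptyset$.

\step{A}{We have $\sum_{\pi\in\cS}(1+m_\pi(D))\le1.1q^2$.}
By convexity, a plane with $x>q+2$ points of $K$ contains at least $x(x-1)(x-q-2)/(6(q+1))$ collinear triples. So such planes contribute $O(\beta q^5)$ to $\sum(q+2-x_\pi)(x_\pi-\alpha q)^2$. By (\ref{mom}) the whole sum is $(\alpha(1-\alpha)+\alpha^3+o(1))q^5$. Each plane of $\cS$ contributes at least $(\alpha^2-O(\beta))q^3$. Hence
\[
|\cS|\le\big(1+(1-\alpha)^2/\alpha+O(\beta)\big)q^2\le1.095q^2 .
\]
A factor $Q$ of $D$ is not in $K$, and by (\ref{loc}) it lies on at most $(3/q)\sum_{\ell\ni Q}i_\ell^2$ planes of $\cS$. So
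\[
\sum_{\pi\in\cS}m_\pi(D)\le\frac3q\sum_\ell i_\ell^2\mu_\ell(D).
\]
Lines with $i_\ell\le2$ contribute at most $2kd$ to the last sum. The others contribute $O(\beta q^3)$ by the Cauchy--Schwarz inequality, because
\[
\sum_{i_\ell\ge3}i_\ell^3\le27\tau,\qquad \sum_\ell i_\ell\mu_\ell(D)^2\le k\sum e_Q^2+(q+1)d^2 .
\]
This proves (A).

\step{B}{$F$ has a distinguished factor of degree at most $1.49q$.}
Write $D^2f_q=W^2$, where $R\mid W$ and $\deg W=q^2+1+d$. As $\binom{N-2}{q}$ is odd, the computation in Lemma \ref{shift}(ii) shows that
\begin{equation}\label{init}
\text{$W^2$ and $F$ have the same initial form at $\pi^*$ for $\pi\in\cS$.}
\end{equation}
In particular $W\ne0$. Write $F/W=A/A'$ in lowest terms, and let $g=\deg A$. Then $A$ divides $F/R$, and $\deg A'=g-q-1-d$.

Let $P\in K$, and let $\ell$ be a line through $P$ that lies in no plane of $\cS$ and has $\mu_\ell(D)=0$. We claim that $W/P$ vanishes on $\ell^*$. Take $P=u_0$ and $\ell^*:u_0=u_1=0$. Expand $f$ as a power series in $u_0,u_1$, and let $h(u_2,u_3)$ be the coefficient of $u_0^2$. It has degree $q^2+q$, has no pole at a nonrational point, and has order at least $m_\pi(f)-2=q$ at each of the $q+1$ rational points. So $h$ is a constant multiple of $L_{23}^q$, whence $h_q=0$. But $h_q$ is the coefficient of $u_0^2$ in $f_q=(W/D)^2$, and the claim follows.

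By Lemma \ref{prop}(i), $A$ vanishes on at least $g-3d$ rational lines of $P^*$ with $\mu_\ell(D)=0$, and $F/(PA)$ vanishes on none of them. So different points $P$ give different lines. Since $W/P=A'F/(PA)$, each such line lies on $A'=0$ unless $\ell$ is in a plane of $\cS$. Now (A) and (\ref{B1}) give
\[
k(g-3d)-1.1q^2(q+1)\le g^2 .
\]
As $g\le N+2d-k\le0.27q^2$, this yields first $g=O(q)$ and then $g\le1.49q$.

\step{C}{$D$ is constant, and $A$ defines a symplectic polarity.}
The quotient $f^2/f_q=A^2/(A'D)^2$ is $q$-invariant of degree $2q+2$. It is in lowest terms, and its denominator has degree at most $0.98q$. By Lemma \ref{shift}(iii) the denominator is a product of rational linear forms.

Suppose that $Q$ occurs in it with exponent $e>0$. The restriction of $Q^ef^2/f_q$ to $Q^*$ is nonzero and $q$-invariant. At each rational point its order is congruent to $2+e$ modulo $q$ and is at least $e-0.98q$, so it is at least $2+e$. Its denominator is a product of rational lines, so summing the orders gives $\theta(2+e)\le(q+1)(2q+2+e)$. This is false.

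So we may take $D=1$ and $F=BW$, with $\deg B=q+1$. By Lemma \ref{shift}(ii), applied to $B^2$, the form $B$ vanishes at all rational points. Hence $B=\sum b_{ij}L_{ij}$. Since $\nabla F=V$, we have $\mu_\ell(F)\le2$ for all $\ell$. So $B$ is not equivalent to $L_{01}$, and the alternating form $(b_{ij})$ is nondegenerate. Let $\perp$ be its polarity. The tangent plane of $B=0$ at $\pi^*$ is $(\pi^\perp)^*$, and $B$ vanishes on $\ell^*$ exactly when $\ell$ is totally isotropic.

\step{D}{The set $O=\{\pi^\perp:\pi\in\cS\}$ contains $K$ and meets every plane in an odd number of points. It meets a line in an odd number of points exactly when the line is totally isotropic.}
If $\pi\notin\cS$, then in suitable coordinates the initial form of $F$ has gradient $(L_{23},L_{13},L_{12})$, so it is squarefree. If $\pi\in\cS$, the initial form is proportional to $(\pi^\perp)^2$. For $P\in K$ the product $PB$ divides $F$. It follows that $P^\perp\in\cS$ and that no other plane of $\cS$ contains $P$. So $O\cap P^\perp=\{P\}$.

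Let $\ell$ be nonisotropic. On $\ell^*$ the form $B$ is the product of the $q+1$ rational points. So $W/B$ restricts to a $q$-invariant binary form $h$ of degree $q(q-1)$. By (\ref{init}), $h$ has the value 1 at $\pi^*$ for $\pi\in\cS$; at the other rational points it vanishes. The gradient of $h$ is orthogonal to $u$ and $u^q$, so $h$ is a square. Repeating this argument shows that $h$ is the $q$th power of a form of degree $q-1$. The values of such a form on $\PG(1,q)$ sum to zero. Hence $|O\cap\ell^\perp|$ is even.

Now let $\ell$ be totally isotropic and $\ell\subset\pi$. Through a point of $\ell$ other than $\pi^\perp$, the other $q$ lines of $\pi$ are nonisotropic. So $|O\cap\ell|\equiv|O\cap\pi|\pmod2$. By connectedness of the symplectic quadrangle, all these numbers have the same parity. It is odd, since $|O\cap P^\perp|=1$. Counting on the planes through a line shows that $|O|$ is odd too.

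\step{E}{$O$ is an ovoid.}
Let $Y=\prod_{Q\in O}Q$, and for $s\in\{q,q^2\}$ let $\partial_s=\sum u_i^s\,\partial/\partial u_i$. Then $\partial_sY/Y=\sum_{Q\in O}Q^{s-1}$, while $\partial_qB=0$ and $\partial_{q^2}B=B^q$. On $\ell^*$ we have
\[
\sum_{Q\in O}Q^{s-1}=\sum_{\pi\supset\ell}|O\cap(\pi\setminus\ell)|\,\lambda_\pi^{s-1},
\]
where $\lambda_\pi$ is a rational linear form on $\ell^*$ vanishing at $\pi^*$. By (D) this is $0$ if $\ell$ is totally isotropic, and $\sum\lambda_\pi^{s-1}$ otherwise. In both cases it is the restriction of the form $\partial_sB/B$. A form of degree less than $\theta$ vanishing on all rational lines is zero. Hence $\partial_s(BY)=0$.

Also $\partial_sF=0$. So both derivations kill
\[
G=F\cdot BY/(BR)^2=(W/R)(Y/R),
\]
whose degree is even and less than $\theta$. Thus $\nabla G$ is orthogonal to $u,u^q,u^{q^2}$. It is therefore a polynomial multiple of $V$, and so is zero. Hence $G$ is a square. As $W$ and $Y$ are squarefree, they are proportional. So $|O|=q^2+1$, and $\mu_\ell(F)\le2$ shows that $O$ is a cap. \eop

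\section{Main Theorem}
{\em Proof of Theorem \ref{main}}.\quad
If the theorem fails, there is a sequence of caps $K$, none of them on an ovoid, with $q\to\infty$ and $\alpha\ge\frac34-o(1)$. All asymptotic notation refers to this sequence.

By Lemmas \ref{glue} and \ref{prop} there is a squarefree form $F=\Phi+S^2=RT$, where $T$ has degree $N-k$ and vanishes on $\ell^*$ for every tangent $\ell$. By Lemmas \ref{prop}(iii) and \ref{shift}(i), $F$ is $(q/2)$-invariant. By Theorem \ref{ext} it is not $q$-invariant. Hence
\[
F_{q/2}=(RU)^2,\qquad U\ne0,\qquad e=\deg U=\tfrac14(3q^2+q+4)-k .
\]
So $\alpha=\frac34+o(1)$ and $e=o(q^2)$. We shall derive an inequality for the numbers $x_\pi$ from $\widehat T$ and $\widehat U$, and show that it contradicts (\ref{mom}).

\step{A}{The types of planes.}
By Lemmas \ref{shift}(ii) and \ref{prop}(ii),
\[
m_\pi(F)=q+2-c_\pi q/2,\qquad c_\pi\in\{0,1,2\},
\]
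with $x_\pi\le q/4+1$ if $c_\pi=1$, and $x_\pi\le1$ if $c_\pi=2$. Put
\[
j_\pi=\begin{cases}1&\text{if }c_\pi>0,\\-1&\text{if }x_\pi>3q/4+1,\\0&\text{otherwise,}\end{cases}
\qquad
z_\pi=\begin{cases}1&\text{if }c_\pi=2,\\0&\text{otherwise,}\end{cases}
\]
and let $C=\av c$, $J=\av j$, $Z=\av z$. We write $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

By Lemma \ref{shift}(i) the form $F_{q/2}$ is $q$-invariant, so $m_\pi(RU)\equiv q/4+1\pmod{q/2}$. Also $m_\pi(RU)$ is at least $x_\pi$ and at least $m_\pi(F)/2$. Therefore
\[
m_\pi(U)\ge b_\pi:=3q/4+1-x_\pi-j_\pi q/2 .
\]
Let $\widetilde U=\widehat U\prod\pi(w)^{m_\pi(U)-b_\pi}$. Lemma \ref{hat}(i) gives
\begin{equation}\label{deg}
\deg\widehat T=\tfrac12q^3\big(C-2+o(1)\big),\qquad
\deg\widetilde U=\tfrac12q^3\big(J-\tfrac32+o(1)\big).
\end{equation}
In particular $J\ge\frac32-o(1)$. By (\ref{mom}) there are $O(q^2)$ planes with $j_\pi=1$. Consequently there are also $O(q^2)$ planes with $j_\pi=-1$.

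\step{B}{Multiplicities along lines.}
For a function $\varphi$ on planes put $\varphi(\ell)=\sum_{\pi\supset\ell}\varphi_\pi$. Then
\begin{equation}\label{pair}
\sum_\ell\varphi(\ell)\varphi'(\ell)=\sum\varphi_\pi\sum\varphi'_\pi+(q^2+q)\sum\varphi_\pi\varphi'_\pi .
\end{equation}
Let $\E$ denote the mean over all lines, and let $\chi$ be the indicator of the external lines. Then $\E\, i=\frac34+o(1)$ and $\E\chi=\frac{17}{32}+o(1)$. If $\varphi,\varphi'$ are bounded and supported on $O(q^2)$ planes, then up to $o(1)$
\begin{equation}\label{means}
\begin{aligned}
\E\varphi&=\av\varphi, &\E(\varphi\varphi')&=\av\varphi\av{\varphi'}+\av{\varphi\varphi'},\\
\E(\varphi i)&=\av{\varphi\xi},\quad &\E(\varphi\chi)&=\av{\varphi(1-\xi+\xi^2/2)} .
\end{aligned}
\end{equation}
Here and below, products under $\E$ are products of functions on lines. Define
\[
p(\ell)=c(\ell)-4\chi(\ell),\qquad n(\ell)=j(\ell)+2i_\ell-3 .
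\]
Since $\sum_{\pi\supset\ell}x_\pi=k+qi_\ell$, we have
\[
\deg T-\sum_{\pi\supset\ell}m_\pi(T)=\frac q2\big(c(\ell)+2i_\ell-4\big),\qquad
e-\sum_{\pi\supset\ell}b_\pi=\frac q2\,n(\ell).
\]
So by Lemma \ref{hat}(iii) the multiplicities of $\widehat T$ and $\widetilde U$ along $\ell$ are at least $qp(\ell)/2$ and $qn(\ell)/2$.

If $n(\ell)<0$, then $U$ has more than $e$ zeros on $\ell^*$ and so vanishes on it. A surface of degree $e$ contains at most $\theta e=o(q^4)$ rational lines, as one sees by intersecting each component with the rational planes. By (\ref{means}), $\E n^2=O(1)$ and $\E n=J-\frac32+o(1)$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{neg}
\E n^-=o(1),\qquad \E n^+=J-\tfrac32+o(1).
\end{equation}

\step{C}{We have $\E(pn^+)\le(C-2)(J-\frac32)+o(1)$.}
If $T$ and $U$ are coprime, this is (\ref{B1}) for $\widehat T$ and $\widetilde U$. In general let $G=\gcd(T,U)$, of degree $g=o(q^2)$, and put $\deg\widehat G=\gamma q^3/2$. By (\ref{deg}), $\gamma$ is bounded.

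Write $m_\pi=m_\pi(G)$, with mean $\overline m$. As $G$ is squarefree, we may apply (\ref{B2}) to $G$ and a general combination of its partial derivatives. This gives $\sum m_\pi(m_\pi-1)\le(q+1)g^2$. Also $\sum m_\pi=\theta g-\gamma q^3/2$ and $\theta^2\ge(q+1)\theta_3$. Hence
\[
\sum(m_\pi-\overline m)^2\le(1+\gamma)\theta g=o(q^4).
\]
So, by (\ref{pair}), the function $\nu(\ell)=\frac2q(g-m(\ell))$ has variance $o(1)$. Its mean is $\gamma+o(1)$.

Let $p'=p-\nu-2$ on the $o(q^4)$ lines with $\mu_\ell(G)>0$, and $p'=p-\nu$ on the others. Then $\E(p-p'-\gamma)^2=o(1)$. As $T$ is squarefree, $T/G$ is coprime to $U$. By Lemma \ref{hat} the form $\widehat{T/G}$ is coprime to $\widetilde U$ and has multiplicity at least $qp'(\ell)/2$ along $\ell$. So (\ref{B1}) gives
\[
\E(p'n^+)\le(C-2-\gamma)(J-\tfrac32)+o(1).
\]
By (\ref{neg}), $\E((p-p')n^+)=\gamma(J-\frac32)+o(1)$. Adding the two proves (C).

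\step{D}{A first inequality for the planes.}
Put
\[
\psi=c\,(\tfrac12-2\xi)+2j\,(1-\xi)^2 .
\]
By (\ref{means}) and $\av{cj}=C$,
\[
\E(pn)=CJ-2C+2\av{c\xi}-4\av{j(1-\xi+\xi^2/2)}+\tfrac{51}{8}+o(1).
\]
As $n^+=n+n^-$, step (C) becomes $\av\psi\ge\frac{27}8+\E(pn^-)-o(1)$.

Now $p(\ell)\ge2z(\ell)-4$, so $\E(pn^-)\ge2\E(zn^-)-o(1)$ by (\ref{neg}). Moreover $\E(zn^-)$ is nonnegative and at least $-\E(zn)$, and $\E(zn)=Z(J-2)+o(1)$ by (\ref{means}). Hence
\begin{equation}\label{first}
\av\psi\ge\tfrac{27}8+2Z(2-J)^+-o(1).
\end{equation}

\step{E}{A second inequality for the planes.}
Fix $P\in K$. Suppose that $\rho q$ planes through $P$ have $j_\pi=1$, and that the sum of $y_\pi$ over them is $\sigma q$. These planes have $y_\pi\ge\frac12-o(1)$. So $2\sigma\ge\rho-o(1)$, and (\ref{loc}) gives $\rho\le\frac34+o(1)$.

There are $(\frac14+o(1))q^2$ tangents at $P$, of which a plane $\pi$ through $P$ contains $q+2-x_\pi=(\frac14+y_\pi+o(1))q$. For a tangent at $P$ let $s$ be the number of our planes through it. Then
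\[
\sum s=(\rho/4+\sigma+o(1))q^2,\qquad \sum s(s-1)\le\rho^2q^2 .
\]
Since $(s-1)(s-2)\ge0$, we obtain
\[
2\sigma\le\tfrac12+\rho(\rho-\tfrac12)+o(1).
\]
Together with $2\sigma\ge\rho-o(1)$ this gives $(\rho-\frac12)(\rho-1)\ge-o(1)$. So $\rho\le\frac12+o(1)$, and then $\sigma\le\frac14+o(1)$, uniformly in $P$. Summing over $P\in K$ gives
\begin{equation}\label{second}
\av{j^+\xi y}\le\tfrac3{16}+o(1).
\end{equation}

\step{F}{The final contradiction.}
Planes with $j_\pi=0$ have $y_\pi\ge-o(1)$. So (\ref{mom}) gives
\begin{equation}\label{third}
\av{|j|y^3}\le\tfrac{27}{64}+o(1).
\end{equation}
Let $\Psi=\psi+j/8$. It vanishes when $j=0$. Up to $o(1)$, the remaining $O(q^2)$ planes are as follows, where $0\le s\le\frac14$:
\[
\begin{array}{lll}
c=2:&\xi=0,\ y=\frac34,&\Psi=\frac{25}8;\\[3pt]
c=1:&\xi=\frac14-s,\ y=\frac12+s,\quad&\Psi=\frac54+5s+2s^2;\\[3pt]
j=-1:&y\ge-\frac14,&\Psi\le-\frac18 .
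\end{array}
\]
Passing to a subsequence, we are in one of two cases.

\step{F.1}{$Z\ge\frac1{16}$.}
By (\ref{first}), $\av\Psi\ge\frac{29}8-o(1)$. In each row of the table
\[
\Psi\le\tfrac{200}{27}y^3+\tfrac{21}8j^+\xi y .
\]
The first and third rows are immediate. In the second, the right side exceeds the left by at least $0.004-0.101s+6s^2$, which is positive. So (\ref{second}) and (\ref{third}) give $\av\Psi\le\frac{463}{128}+o(1)$. As $\frac{29}8=\frac{464}{128}$, this is a contradiction.

\step{F.2}{$Z<\frac1{16}$.}
By (\ref{first}) and $J\ge\frac32-o(1)$, we have $\av\Psi\ge\frac{57}{16}-o(1)$. In each row of the table
\[
\Psi\le7y^3+\tfrac{25}8j^+\xi y+\tfrac{11}{64}z .
\]
In the second row the difference is at least $\frac1{64}-\frac{17}{32}s+\frac{43}8s^2$, which is positive; the other rows are again immediate. So $\av\Psi\le\frac{3635}{1024}+o(1)$. As $\frac{57}{16}=\frac{3648}{1024}$, this is a contradiction too. \eop

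\section{Sets with few collinear triples}
{\em Proof of Theorem \ref{stab}}.\quad
We take $\kappa$ small in terms of $\eta$, and then $q$ large.

\step{A}{Construction of a $q$-invariant quotient.}
Let $r=\lceil(120\tau)^{1/4}\rceil$, so that $r<q$. On a rational line the $L_{ij}$ are proportional to its Pl\"ucker coordinates $p_{ij}$. When $p_{01}=1$, the coordinates $p_{02},p_{03},p_{12},p_{13}$ take all values in $\F_q^4$. So the monomials of degree $r$ in $L_{01},L_{02},L_{03},L_{12},L_{13}$ are linearly independent. Their number is $\binom{r+4}4>5\tau$.

Let $\ell^*$ be $u_0=u_1=0$. Modulo $(u_0,u_1)^q$ we have $L_{01}\equiv0$, and $L_{ab}\equiv u_au_b^q$ for $a\le1<b$. So for $s<q$, the part of degree $s$ in $u_0,u_1$ of a form of degree $r$ in the $L_{ij}$ lies in a fixed space of dimension at most $(s+1)^2$. For $i_\ell\ge3$, multiplicity $i_\ell-1$ along $\ell^*$ therefore imposes at most
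\[
1^2+\dots+(i_\ell-1)^2\le5\binom{i_\ell}3
\]
linear conditions. Hence some form $D'$ of degree $r$ in the $L_{ij}$ satisfies the hypothesis of Lemma \ref{glue}. Its degree in $u$ is $r(q+1)=O(\kappa^{1/4}q^2)$.

Let $F'=D'^2\Phi+S'^2$ be given by that lemma. Since $\deg F'+q(q-1)/2<2k$, Lemmas \ref{prop}(iii) and \ref{shift}(i) show that $F'$ is $q$-invariant. So is $f=F'/D'^2$. Write $S'/D'=S/D$ in lowest terms, and let $F=D^2f=D^2\Phi+S^2$.

Let $K_0$ consist of the points of $K$ which do not divide $D'$, and put $k_0=|K_0|$. Then $F=R_0T$ with $R_0=\prod_{P\in K_0}P$. With $t=\deg T$ we have
\begin{equation}\label{gap}
k_0\ge\tfrac34q^2+1,\qquad k_0-3t\ge4k-3N-10\deg D'\ge\eta q^2 .
\end{equation}
From now on $i_\ell$ refers to $K_0$.

\step{B}{The denominator is small.}
Let $G$ be an absolutely irreducible factor of $D$, with exponent $e_G$. Intersect all surfaces with a general plane. Consider a point $X$ of the curve $G$ lying on $i\ge1$ of the lines of $R_0$, and let $\mu\ge1$ and $s$ be the multiplicities of $D$ and $T$ at $X$. If $i\ge2$, then $X$ lies on a line $\ell^*$ with $i=i_\ell$ and $\mu=\mu_\ell(D)$.

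By Lemma \ref{prop}(i), $T$ passes through $X$ if $i=1$. If $i\ge2$, the same lemma shows that $T$ meets each of the $i$ lines at $X$ with multiplicity at least $2\mu+2-i$. A curve of multiplicity $s$ has at most $s$ tangents. Hence $s\ge\min(i,2\mu+2-i)$, and so
\begin{equation}\label{three}
3s\ge i\quad\text{if } i\le3\text{ or }\mu\ge i .
\end{equation}

Let $v$ be the valuation of a branch of $G$ at $X$, and let $\omega$ be the multiplicity of that branch. All of the $i$ lines, except possibly one line $P$, have valuation $\omega$. Write $R_0=PR'$, and choose a constant derivation $\partial$ in affine coordinates with $\partial P=1$. Since $\partial F$ vanishes on $G$, we have $R'T=P\,\partial(R'T)$ on the branch. Thus
\[
(i-1)\omega+v(T)\ge v(P)+(i+s-2)\omega .
\]
As $v(T)\ge s\omega$, it follows that
\[
v(R_0)\le v(T)+(i-s)\omega\le3v(T)+(i-3s)\omega .
\]
Summing over all branches, and using B\'ezout's theorem and (\ref{three}), we get
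\[
(k_0-3t)\deg G\le\sum i_\ell\,\mu_\ell(G),
\]
where the sum is over the lines with $i_\ell\ge4$ and $\mu_\ell(D)<i_\ell$. In each nonzero term $e_G<i_\ell$. Multiply by $e_G^2$ and sum over $G$. By (\ref{gap}),
\begin{equation}\label{poles}
\eta q^2\sum_Ge_G^2\deg G\le\sum_{i_\ell\ge4}i_\ell^3\le16\tau'\le16\kappa q^3 .
\end{equation}

\step{C}{The ovoid.}
By (\ref{poles}) and Lemma \ref{shift}(iii), $D=\prod Q^{e_Q}$ is a product of rational linear forms with $\sum e_Q^2\le16\kappa q/\eta$. By Lemma \ref{prop}(i), each point of $K_0$ is on at most $\deg D$ lines with $i_\ell\ge3$. So $K_0$ has at most $\tau'+k_0\deg D\le\beta q^3$ collinear triples. By Theorem \ref{ext} it lies on an ovoid $O$.

A point of $K\setminus O$ is on $\binom q2$ secants of $O$. By (\ref{gap}), at most $q^2/4$ of these meet $O\setminus K_0$. So the point is in at least $q^2/5$ collinear triples whose other two points belong to $K_0$. Hence $|K\setminus O|\le5\tau/q^2$. \eop

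\section{Corollaries}
A set of $k$ points with no four collinear has $\tau'=0$ and fewer than $k^2/6$ collinear triples. For such sets Theorem \ref{stab} therefore applies up to a constant proportion of the largest possible number of triples. For arbitrary sets it gives the following exact result.

\begin{corollary}
There is a $\kappa>0$ such that, for large even $q$ and $1\le m\le\kappa q$, the least number of collinear triples in a set of $q^2+1+m$ points of $\PG(3,q)$ is $m\binom q2$.
\end{corollary}
{\em Proof}.\quad
Suppose that such a set $K$ has $\tau<m\binom q2$. Theorem \ref{stab}, with $\eta=\frac14$, gives an ovoid $O$. Put $s=|O\setminus K|$. Then $m+s=|K\setminus O|\le5\tau/q^2\le\binom q2$. Counting the triples with exactly one point off $O$ gives
\[
\tau\ge(m+s)\Big(\binom q2-s\Big)\ge m\binom q2,
\]
a contradiction. For equality, take a point $P$ of an ovoid, and add to the ovoid $m$ points of the tangent plane at $P$ which together with $P$ form an arc. \eop

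\section{Remark}
In view of Theorem \ref{known}(i), the natural goal is $m'_2(3,q)=(\frac12+o(1))q^2$. This is neither proved nor disproved here. Lemma \ref{prop}(iii) gives information on every cap with more than $q(q+3)/2$ points. However, below $\frac34q^2$ it no longer forces $F$ to be $q$-invariant, and the margin by which Section 4 overcomes this is narrow. So the $\delta$ supplied by our proof is small. We have not computed $\delta$ or $q_0$, and no improvement of Theorem \ref{known} is claimed for small $q$.

\end{document}
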